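\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal P}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\wis}{\textsc{Weighted Max Independent Set}\xspace}
\newcommand{\mim}{\textsc{Max Induced Matching}\xspace}
\newcommand{\coloring}{\textsc{Coloring}\xspace}
\newcommand{\pack}{\textsc{Mutually Induced $H$-Packing}\xspace}

\title{An Elementary Route to Approximating Max Independent Set\\ on Graphs of Bounded Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

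\begin{document}
\maketitle

\begin{abstract}
Bergé, Bonnet, Déprés, and Watrigant [STACS '23] showed that, on graphs given with an $O(1)$-sequence, \mis has a polynomial-time $n^\varepsilon$-approximation for every $\varepsilon>0$, and an $O(1)^{2^q-1}$-approximation in time $\exp(O_q(n^{2^{-q}}))$ for every integer $q \geq 0$. Their argument rests on versatile twin-width, and through it on mixed minors and the Marcus--Tardos theorem. We give a short proof that uses only the definition of a contraction sequence. It covers vertex weights, keeps the degree of the polynomial independent of $\varepsilon$ and of the width $d$ of the sequence, and lowers the base of the approximation factor from $2^{2^{O(d)}}$ to $2^{O(d)}$. The same partition lemma also handles \coloring, \mim, and mutually induced packings of any fixed connected graph.
\end{abstract}

\section{Introduction}

A \emph{$d$-sequence} of an $n$-vertex graph $G$ is a sequence $\P_n,\ldots,\P_1$ of partitions of $V(G)$ that starts with the singletons, merges two parts at each step, and keeps all red degrees at most~$d$. Here two parts of a partition are joined by a \emph{red edge} if $G$ has both an edge and a non-edge between them. The least $d$ for which such a sequence exists is the \emph{twin-width} of $G$, defined by Bonnet, Kim, Thomassé, and Watrigant~\cite{tww1} after work of Guillemot and Marx on permutations~\cite{GM}. It is bounded, for instance, on proper minor-closed classes and on classes of bounded clique-width~\cite{tww1}. As usual, our algorithms receive a $d$-sequence along with the graph.

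In general graphs, it is NP-hard to approximate \mis within $n^{1-\varepsilon}$~\cite{Hastad,Zuckerman}. Bergé, Bonnet, Déprés, and Watrigant proved that a $d$-sequence allows one to do much better.

\begin{theorem}[\cite{BBDW}]\label{thm:source}
On $n$-vertex graphs given with a $d$-sequence, \wis can be approximated
\begin{itemize}
\item within $O_d(1)^{2^q-1}$ in time $2^{O_{d,q}(n^{2^{-q}})}$, for every integer $q \geq 0$, and
\item within $n^\varepsilon$ in time $O_{d,\varepsilon}(1)\cdot \log^{O_d(1)} n\cdot n^{O(1)}$, for every $\varepsilon>0$.
\end{itemize}
\end{theorem}

Throughout, the exponent in $n^{O(1)}$ is an absolute constant. Bonnet, Dumas, and Duron~\cite{BDD} point out that the factor reached in polynomial time is in fact $n^{O_d(1/\log\log n)}$. They also show that, for some $\gamma>0$, a factor $n^{\gamma/(\log\log n)^2}$ would refute the Exponential Time Hypothesis, already for $d=4$.

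The difficulty in Theorem~\ref{thm:source} is that the given sequence can be very unbalanced, whereas divide and conquer needs a partition of small red degree into few small parts. In~\cite{BBDW}, this partition is extracted from the theory of versatile twin-width~\cite{tww2}. The adjacency matrix is shown to have no large mixed minor, the Marcus--Tardos theorem~\cite{MT} is used to find many disjoint contractions, and a new sequence is built from these. To keep the width from growing along the recursion, each subinstance carries a divided $0,1,r$-matrix satisfying three invariants. We know of no other proof, and recent work still obtains balanced partitions in this way, with a bound doubly exponential in~$d$~\cite{KLO}.

\paragraph*{Contributions and techniques.}
We prove the following from scratch. In the whole paper,
\[
\Delta := 16(d+1) \qquad\text{and}\qquad D := (\Delta+1)\,2^{2\Delta+3}=2^{O(d)}.
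\]

\begin{theorem}\label{thm:main}
Let $k \geq 2$ and $r \geq 1$ be integers. On graphs with $n \leq k^r$ vertices given with a $d$-sequence, \wis can be $D^{r-1}$-approximated in time $2^{Dk}\, n^{O(1)}$.
\end{theorem}

The two items of Theorem~\ref{thm:source} follow by taking $k=\lceil n^{2^{-q}}\rceil$ and $k=\lceil D^{1/\varepsilon}\rceil$. The algorithm splits the graph, calls itself on each part, and returns the best independent union of the answers. The split is provided by the next lemma.

\begin{lemma}\label{lem:balanced}
Given an $n$-vertex graph $G$, a $d$-sequence of $G$, and an integer $1 \leq k \leq n$, one can compute in time $n^{O(1)}$ a partition of $V(G)$ into at most $Dk$ parts, each of size at most $n/k$ and of red degree less than~$D$.
\end{lemma}

To prove it, we order the vertices along the sequence, and record in an auxiliary graph the contiguous $2\times 2$ blocks of the adjacency matrix that have an odd sum. However the order is cut into intervals, the quotient of this graph has average degree $O(d)$, because the sequence itself supplies a degeneracy order. Greedy merging then yields $O(k)$ short intervals, each a singleton or of degree $O(d)$. Splitting every interval according to its adjacency to $O(d)$ test vertices gives the partition.

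Two things make the proof short. First, the degeneracy order replaces mixed minors and the Marcus--Tardos theorem, and the partition is obtained in one pass, with no new contraction sequence. Second, since $k$ is a free parameter, the parts can be recombined by exhaustive search. We thus recurse only on induced subgraphs, which inherit the given $d$-sequence, and there is no invariant to maintain. Table~\ref{tbl:comparison} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Proof in~\cite{BBDW} & This paper\\
\midrule
Imported results & versatile twin-width, Marcus--Tardos & none\\
Recursive calls on & parts and quotients & parts\\
Witness passed to a call & neatly divided $0,1,r$-matrix & restricted $d$-sequence\\
Base of the factor & $2^{2^{O(d)}}$ & $2^{O(d)}$\\
Time for factor $n^\varepsilon$ & $O_{d,\varepsilon}(1)\cdot\log^{O_d(1)}n\cdot n^{O(1)}$ & $O_{d,\varepsilon}(1)\cdot n^{O(1)}$\\
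\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:source}.}
\label{tbl:comparison}
\end{table}

Several ideas come from earlier work. Recursing on a balanced partition, at the price of the chromatic number of its red graph, is the scheme of~\cite{BBDW}. Merging intervals greedily and then splitting them by neighborhoods follows the proof of the grid theorem in~\cite{tww1}, which builds on~\cite{GM} and is reused with a size constraint in~\cite{tww2}. Looking at the moment when an interval falls inside a part is how mixed minors are excluded in~\cite{tww1}; we apply this to every interval instead of the first one only. Our odd blocks are particular \emph{corners} in the sense of~\cite{tww1}. They are also odd entries of the discrete derivative, which Kozma, Lee, and Opler~\cite{KLO} observe to have $O(dn)$ nonzero entries. That is essentially Lemma~\ref{lem:sparse} for the division into singletons. For arbitrary divisions, related counts are derived from the Marcus--Tardos theorem in~\cite{PSZ}. Finally, Bonnet, Foucaud, Lehtilä, and Parreau~\cite{BFLP} previously removed that theorem from the bound on neighborhood complexity, also saving one exponential.

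The proof of Theorem~\ref{thm:source} is complete at the end of Section~\ref{sec:mis}. Section~\ref{sec:other} is a supplement, which recovers from Lemma~\ref{lem:balanced} the results of~\cite{BBDW} on \coloring, \mim, and \pack.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,i+1,\ldots,j\}$ and $[n]=[1,n]$. An \emph{interval} is a nonempty set of consecutive integers. Logarithms are in base~2.

\subsection{The problems}

\wis asks, in a graph with rational vertex weights $w$, for a set of pairwise non-adjacent vertices of maximum total weight. The empty set is allowed. \coloring asks for a partition of the vertices of $G$ into the minimum number $\chi(G)$ of independent sets. Packing problems are defined in Section~\ref{sec:packing}. Weights are only added and compared, and we count these operations at unit cost.

\subsection{Partitions and sequences}

Two disjoint vertex sets $A,B$ are \emph{complete} if all edges between them are present, \emph{anticomplete} if none is, and \emph{homogeneous} in either case. The \emph{red graph} of a partition thus joins the non-homogeneous pairs of parts. A matrix with all rows equal and all columns equal is constant. Hence, if $A$ and $B$ are not homogeneous, some vertex of one of them \emph{distinguishes} two vertices of the other, that is, is adjacent to exactly one of the two.

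\begin{observation}\label{obs:basic}
From a $d$-sequence of an $n$-vertex graph $G$, one can compute in polynomial time
\begin{enumerate}
\item[(a)] a $d$-sequence of $G[X]$, for any given nonempty $X\subseteq V(G)$, and
\item[(b)] a numbering of $V(G)$ by $[n]$ in which every part of the sequence is an interval.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), intersect all parts with $X$, and drop empty sets and repeated partitions. Homogeneous pairs stay homogeneous. For (b), read the sequence backwards while keeping a list of the current parts. When a part splits, put its two pieces next to each other in its place.
\end{proof}

\section{Balanced partitions}\label{sec:balanced}

This section proves Lemma~\ref{lem:balanced}. Identify $V(G)$ with $[n]$ as in Observation~\ref{obs:basic}(b). Set $a(x,y)=1$ if $xy \in E(G)$, and $a(x,y)=0$ otherwise. The \emph{corner graph} $\Gamma$ has vertex set $[n]$, and its edges are the pairs of distinct $i,j\in[n-1]$ for which
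\begin{equation}\label{eq:corner}
a(i,j)+a(i+1,j)+a(i,j+1)+a(i+1,j+1)
\end{equation}
is odd. A \emph{division} is a partition of $[n]$ into intervals. Two distinct intervals of a division are \emph{linked} if $\Gamma$ has an edge between them, and $\deg(I)$ is the number of intervals linked to~$I$.

We first show that every division is sparse, whether or not it appears in the sequence.

\begin{lemma}\label{lem:sparse}
A division with $m$ intervals has at most $2(d+1)m$ linked pairs.
\end{lemma}
\begin{proof}
Number the steps of the sequence chronologically. For $i<n$, let $\tau(i)$ be the step that brings $i$ and $i+1$ into the same part, and let $\tau(n)=\infty$. Each step merges two consecutive intervals, so $\tau$ is injective. For an interval $I$ of the division, let $\tau(I)=\max_{i\in I}\tau(i)$. It is enough to show that $I$ is linked to at most $2(d+1)$ intervals $J$ with $\tau(J)>\tau(I)$.

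We may assume that $\tau(I)$ is finite. Consider the partition of the sequence right after step $\tau(I)$. One of its parts, $X$, contains $i$ and $i+1$ for all $i\in I$. Let $\mathcal Y$ consist of $X$ and its at most $d$ red neighbors. For each $Y\in\mathcal Y$, \emph{mark} the two integers $\min Y-1$ and $\max Y$. There are at most $2(d+1)$ marks, so it suffices to find one in each $J$ as above.

Take an edge $ij$ of $\Gamma$ with $i\in I$ and $j\in J$. As \eqref{eq:corner} is odd, some $y\in\{j,j+1\}$ satisfies $a(i,y)\neq a(i+1,y)$. Since $i,i+1\in X$, the part $Y$ containing $y$ belongs to $\mathcal Y$. Now $j\in[\min Y-1,\max Y]$. If the interval $J$ contained neither mark of $Y$, it would lie in $[\min Y,\max Y-1]$. This would give $\tau(J)\leq\tau(I)$, a contradiction.
\end{proof}

Next, we turn this bound on the average degree into a bound on the maximum degree.

\begin{lemma}\label{lem:greedy}
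One can compute in time $n^{O(1)}$ a division with at most $4k+2$ intervals, in which every non-singleton interval $I$ satisfies $|I|\leq n/k$ and $\deg(I)\leq\Delta$.
\end{lemma}
\begin{proof}
The \emph{load} of an interval $I$ in the current division is $k|I|/n+\deg(I)/\Delta$. Start from the singletons. While there are two consecutive intervals whose loads add up to at most~1, replace them by their union. The union has load at most~1, and no other load increases. Hence every non-singleton interval has load at most~1, which gives the bounds on its size and degree.

Suppose that the process ends with $m$ intervals. By Lemma~\ref{lem:sparse}, their total load is at most $k+4(d+1)m/\Delta=k+m/4$. Each of the $m-1$ consecutive pairs has total load more than~1, and each interval is in at most two such pairs. So $m-1\leq 2k+m/2$, that is, $m\leq 4k+2$.
\end{proof}

It remains to split each interval into a bounded number of parts.

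\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Take the division of Lemma~\ref{lem:greedy}. For each of its intervals $I$, let the set $T_I$ of \emph{test vertices} consist of the vertex $1$ and, for every interval $J$ equal or linked to $I$, the vertices $\min J$ and $\max J+1$ (if the latter is at most $n$). Split $I$ into parts, putting $x$ and $x'$ together when $a(x,y)=a(x',y)$ for all $y\in T_I$. This defines a partition $\P$ of $V(G)$, computable in time $n^{O(1)}$.

A singleton yields one part, and any other interval has $|T_I|\leq 2\Delta+3$. So every interval yields at most $2^{2\Delta+3}$ parts, and $|\P|\leq(4k+2)\,2^{2\Delta+3}\leq Dk$. All parts have size at most $n/k$, since $n/k\geq 1$. We now bound the red degrees.

\begin{claim}
Let $x<x'$ lie in the same part of $\P$, within the interval $I$. If a vertex $y$ of the interval $J$ distinguishes $x$ and $x'$, then $J$ is equal or linked to $I$, and $J$ is not a singleton.
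\end{claim}

To see this, let $\delta(z)=(a(x,z)+a(x',z))\bmod 2$. Then $\delta(y)=1$, and $\delta$ vanishes on $T_I$. Let $Z$ be the union of the intervals equal or linked to $I$. If $j\in[n-1]\setminus Z$, then \eqref{eq:corner} is even for every $i\in[x,x'-1]\subseteq I$. The sum over these $i$ telescopes modulo~2, and gives $\delta(j)=\delta(j+1)$. Thus $\delta$ is constant on each maximal run of consecutive integers in $[n]\setminus Z$. Each run starts with a test vertex, so $\delta$ vanishes outside $Z$. Therefore $y \in Z$, that is, $J$ is equal or linked to $I$. Then $\min J\in T_I$, so $y\neq\min J$. This proves the claim.

Suppose that two parts $A\subseteq I$ and $B\subseteq J$ are joined by a red edge. A vertex of one distinguishes two vertices of the other. By the claim, $I$ and $J$ are equal or linked, and neither is a singleton. In particular $\deg(I)\leq\Delta$. Hence $A$ and all its red neighbors lie in at most $\Delta+1$ intervals, which together contain at most $(\Delta+1)\,2^{2\Delta+3}=D$ parts.
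\end{proof}

\section{Approximating \mis}\label{sec:mis}

\subsection{The recursive algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Algorithm.}
If $n\leq k$, solve the instance by exhaustive search. Otherwise, compute the partition $\P$ of Lemma~\ref{lem:balanced}. For each $P\in\P$, recursively compute an independent set $S_P$ of $G[P]$, with the same $k$ and the $d$-sequence of Observation~\ref{obs:basic}(a). Among the sets $\bigcup_{P\in\mathcal Q}S_P$ with $\mathcal Q\subseteq\P$, return a heaviest one that is independent.

\medskip
\textbf{Running time.}
Each call that recurses partitions its vertex set into at least two nonempty sets. So there are fewer than $2n$ calls in total. Each examines at most $2^{Dk}$ candidates, and takes time $2^{Dk}n^{O(1)}$.

\medskip
\textbf{Approximation factor.}
We use induction on $r$. The output is optimal if $n\leq k$, which covers $r=1$. Otherwise, let $S$ be an optimal solution. Every part has at most $k^{r-1}$ vertices, so $w(S_P)\geq w(S\cap P)/D^{r-2}$ for all $P\in\P$.

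The red graph of $\P$ has maximum degree less than $D$, hence a proper $D$-coloring. In some color class, the parts contain vertices of $S$ of total weight at least $w(S)/D$. Let $\mathcal Q$ be the set of parts of this class that meet $S$. Two parts of $\mathcal Q$ are homogeneous, and they are not complete since both meet the independent set $S$. So they are anticomplete. Therefore $\bigcup_{P\in\mathcal Q}S_P$ is independent, and the output has weight at least
\[
\sum_{P\in\mathcal Q}w(S_P)\;\geq\;\frac{1}{D^{r-2}}\sum_{P\in\mathcal Q}w(S\cap P)\;\geq\;\frac{w(S)}{D^{r-1}}.\qedhere
\]
\end{proof}

\subsection{Trading time for accuracy}

The first two items below imply Theorem~\ref{thm:source}.

\begin{corollary}\label{cor:regimes}
On $n$-vertex graphs given with a $d$-sequence, \wis can be approximated
\begin{enumerate}
\item within $D^{2^q-1}$ in time $2^{O_{d,q}(n^{2^{-q}})}$, for every integer $q\geq 0$,
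\item within $n^\varepsilon$ in time $O_{d,\varepsilon}(1)\cdot n^{O(1)}$, for every $\varepsilon>0$,
\item within $n^{O_d(1/\log\log n)}$ in time $O_d(1)\cdot n^{O(1)}$, and
\item within $\log n$ in time $2^{n^{O_d(1/\log\log n)}}$.\footnote{In~\cite{BBDW}, the time in this last regime is printed as $2^{O_d(n^{1/\log\log n})}$. The depth $q$ chosen there satisfies $2^{-q}=\Theta_d(1/\log\log n)$, which yields the form stated here. We claim only this form.}
\end{enumerate}
\end{corollary}
\begin{proof}
Assume $n\geq 4$ and apply Theorem~\ref{thm:main}. For item~1, take $r=2^q$ and $k=\lceil n^{1/r}\rceil$. For item~4, take $r=1+\lfloor\log\log n/\log D\rfloor$ and $k=\lceil n^{1/r}\rceil$. In both cases the claimed time bound absorbs the factor $n^{O(1)}$.

For any $k\geq2$, the choice $r=\lceil\log_k n\rceil$ gives the factor $D^{r-1}\leq n^{\log D/\log k}$. Item~2 follows with $k=\lceil D^{1/\varepsilon}\rceil$, and item~3 with $k=\max(2,\lfloor(\log n)/D\rfloor)$.
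\end{proof}

\section{Other problems}\label{sec:other}

The same recursion applies to other problems of~\cite{BBDW}. We borrow from that paper the use of set colorings, and the grouping of copies of a graph by the parts they meet. As the recombination is done exactly, no generalized problem has to be carried through the recursion. In this section, $k\geq2$ and $r\geq1$ are integers, and the input is a graph $G$ with $2\leq n\leq k^r$ vertices, given with a $d$-sequence.

\subsection{The case of \coloring}

\begin{theorem}\label{thm:coloring}
\coloring can be $D^{r-1}$-approximated in time $n^{O(Dk)}$.
\end{theorem}
\begin{proof}
We use induction on $r$. If $n\leq k$, use exhaustive search. Otherwise, compute the partition $\P$ of Lemma~\ref{lem:balanced}, and recursively color each $G[P]$. Say that this uses exactly $b(P)\leq D^{r-2}\chi(G[P])$ colors. Greedily color the red graph of $\P$ with $D$ colors. It is enough to color, for each of its classes $\mathcal C$, the union of the parts of $\mathcal C$ with at most $D^{r-2}\chi(G)$ fresh colors.

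Call a subset of $\mathcal C$ \emph{free} if its parts are pairwise anticomplete. Compute a shortest list of free sets, repetitions allowed, in which every $P\in\mathcal C$ occurs at least $b(P)$ times. This is a shortest-path computation on at most $(n+1)^{Dk}$ vectors of remaining demands, with at most $2^{Dk}$ transitions from each. Assign the $b(P)$ color classes of each $G[P]$ to distinct entries of the list that contain $P$. The vertices assigned to one entry form an independent set, so we spend one color per entry.

To bound the length of the list, take an optimal coloring of $G$. For each color, the parts of $\mathcal C$ where it appears form a free set. Every $P \in \mathcal C$ is in at least $\chi(G[P])$ of these $\chi(G)$ sets. Repeating each of them $D^{r-2}$ times gives a valid list of length $D^{r-2}\chi(G)$. As before, there are fewer than $2n$ calls in total.
\end{proof}

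With the parameters of Corollary~\ref{cor:regimes}, we get a $D^{2^q-1}$-approximation in time $2^{O_d(n^{2^{-q}}\log n)}$, and a polynomial-time $n^\varepsilon$-approximation for fixed $d$ and $\varepsilon$.

\subsection{The case of induced matchings and packings}\label{sec:packing}

Fix a connected graph $H$ on $h$ vertices. A \emph{copy} is a subset of $V(G)$ inducing a graph isomorphic to $H$, and a \emph{packing} is a set of pairwise disjoint and anticomplete copies. Given weights $w$ on the copies, \pack asks for a packing of maximum weight. The case $H=K_2$ is \mim.

\begin{theorem}\label{thm:packing}
Let $K=hD^{h^2+1}$. \pack can be $K^{r-1}$-approximated in time $2^{O_{d,h}(k\log k)}\,(Dhk)^{hr}\,n^{O(h)}$.
\end{theorem}
\begin{proof}
\textbf{Algorithm and running time.}
If $n\leq hk$, use exhaustive search. Otherwise, apply Lemma~\ref{lem:balanced} with $hk$ in place of $k$, and get $m\leq Dhk$ parts. A \emph{bundle} is a nonempty set of at most $h$ parts. There are at most $m^h$ bundles, and each covers at most $n/k$ vertices. For every bundle $U$, recursively compute a packing $S_U$ in the subgraph induced by these vertices. Go through the at most $(m+1)^m$ families $\mathcal U$ of pairwise disjoint bundles, and return a heaviest union $\bigcup_{U\in\mathcal U}S_U$ that is a packing. There are at most $(Dhk)^{hr}$ calls, which gives the running time.

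\medskip
\textbf{Approximation factor.}
We use induction on $r$, and may assume $n>hk$. Let $S$ be an optimal packing. The \emph{support} of a copy in $S$ is the bundle of the parts it meets. We first show that a part $A$ belongs to at most $D^{h^2}$ distinct supports.

Let $\mathcal B$ be the set of parts at distance at most $h-1$ from $A$ in the red graph, so that $|\mathcal B|\leq D^{h-1}$. At most $|\mathcal B|^h$ supports are included in $\mathcal B$. Consider a copy in $S$ that meets both $A$ and a part outside $\mathcal B$. It contains a path with at most $h-1$ edges from the former to the latter. Some edge of this path runs between two complete parts, and the first such edge leaves a part $B\in\mathcal B$. Then every vertex of $B$ has a neighbor in this copy, which is thus the only copy in $S$ meeting $B$. So there are at most $|\mathcal B|$ such copies, and $A$ is in at most $|\mathcal B|^h+|\mathcal B|\leq D^{h^2}$ supports.

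Say that two distinct supports \emph{conflict} if a part of one is equal or red-adjacent to a part of the other. Each support conflicts with fewer than $h\cdot D\cdot D^{h^2}=K$ others. By greedy coloring, there is a conflict-free family $\mathcal U$ of supports such that the copies in $S$ with support in $\mathcal U$ weigh at least $w(S)/K$. Two parts from distinct members of $\mathcal U$ are homogeneous and meet distinct copies in $S$, so they are anticomplete. Hence $\bigcup_{U\in\mathcal U}S_U$ is a packing examined by the algorithm. By induction, $w(S_U)$ is at least $1/K^{r-2}$ times the weight of the copies in $S$ with support $U$. The output thus weighs at least $w(S)/K^{r-1}$.
\end{proof}

For $k=\max(Dh,\lceil K^{1/\varepsilon}\rceil)$ and $r=\lceil\log_k n\rceil$, we have $(Dhk)^{hr}\leq(kn)^{2h}$. This gives an $n^\varepsilon$-approximation in time $O_{d,h,\varepsilon}(1)\cdot n^{O(h)}$. For $q\geq1$, the choice $r=2^{q+1}$ and $k=\lceil n^{1/r}\rceil$ gives the factor $K^{r-1}\leq(K^3)^{2^q-1}$ in time $2^{O_{d,h,q}(n^{2^{-q}})}$.

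\end{document}
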